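\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bof}{\mathbf f}
\newcommand{\bpi}{\boldsymbol\pi}\newcommand{\bomega}{\boldsymbol\omega}
\newcommand{\PZ}{\mathcal P^+_{\bz}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Graded and ungraded classical limits]{Graded and ungraded classical limits of irreducible representations of quantum affine algebras}
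\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical limit of an irreducible representation of a quantum loop algebra, with spectral parameters in $q^{\bz}$, is a module for the current algebra $\lie g[t]$. For Kirillov--Reshetikhin modules, for many minimal affinizations and for the prime modules studied by Brito, Chari and Moura, this module is known to be graded. We prove that it need not be graded if $\lie g$ is any simple Lie algebra other than $\lie{sl}_2$. We also show that every such limit becomes graded when the usual coordinate $t-1$ is replaced by $\log t$. In rank at least two, the logarithm is, up to a scalar, the only formal coordinate with this property.
\end{abstract}

\maketitle

\section*{Introduction}

One way to study an irreducible finite--dimensional representation $V(\bpi)$ of a quantum loop algebra is to let $q$ tend to $1$. The foundations of this method are in \cite{CPweyl,Cha}. If the spectral parameters of $\bpi$ are powers of $q$, the limit is a module for $\lie g\otimes\bc[t,t^{-1}]$ supported at $t=1$. Moving this point to the origin gives a cyclic module $L(\bpi)$ for the current algebra $\lie g[t]$, with the same character as $V(\bpi)$. It is customary to call $L(\bpi)$ the graded limit of $V(\bpi)$, although its construction provides no grading.

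Gradings have been found one family at a time. The list includes the Kirillov--Reshetikhin modules \cite{Cha,CM}, their irreducible tensor products \cite{Naoi4} and the irreducible local Weyl modules \cite{CL,FoL,Naoi1}. For minimal affinizations the problem was taken up in \cite{Moura} and treated in types $A$, $B$, $C$, $G_2$ and, under a regularity assumption, in type $D$ \cite{Naoi2,Naoi3,LN}. Brito, Chari and Moura \cite{BCM} added the prime modules of Hernandez and Leclerc \cite{HL} in type $A$, whose limits are Demazure modules of level two. It is through the grading that these limits are related to Demazure modules, fusion products and Macdonald polynomials; see the survey \cite{BCKV}. This leaves the basic question of whether $L(\bpi)$ is always graded. To our knowledge, neither a proof nor a counterexample has appeared.

We answer this question for every simple Lie algebra. In \cite{BCM}, relations in $L(\bpi)$ are produced by placing consecutive spectral parameters at the distance they have in a minimal affinization. The homogeneity of the relations is then decided in a few weight spaces near the top, viewed as modules for $\lie h[t]$. The weights needed there differ from the highest weight by a sum of distinct simple roots. We go one step further down, to $2\alpha_1+\alpha_2$, and find that a relation there can fail to be homogeneous.

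Our main result is that ungraded limits exist whenever $\lie g$ has rank at least two. The failure can be repaired: the limit is always graded with respect to the coordinate $\log t$. This second statement is the easier one, and is closely related to the work of Gautam and Toledano Laredo \cite{GTL}. Our examples also show that no other choice of coordinate repairs it.

Precise statements, an example for $\lie{sl}_3$, the relation with earlier work and the plan of the proof are collected in Section 1.

\section{The main results}

\subsection{Simple and current algebras}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a complex simple Lie algebra with simple roots $\alpha_i$, fundamental weights $\omega_i$ and Chevalley generators $x_i^\pm$, $i\in I$. Normalize the invariant form so that short roots have square length $2$, and set $b_{ij}=(\alpha_i,\alpha_j)$ and $d_i=b_{ii}/2$. A module $M$ for $\lie g[t]=\lie g\otimes\bc[t]$ is \emph{graded} if it has a decomposition $M=\bigoplus_{s\in\bz}M[s]$ with $(\lie g\otimes t^r)M[s]\subset M[r+s]$.

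\subsection{The quantum loop algebra and the modules $V(\bpi)$}
The quantum loop algebra of $\lie g$ is generated over $\bc(q)$ by elements $x^\pm_{i,r}$, $i\in I$, $r\in\bz$, and by the coefficients of the series $\Phi_i^\pm(Z)=\sum_{r\ge0}\Phi^\pm_{i,\pm r}Z^{\mp r}$. Put $x_j^-(W)=\sum_rx^-_{j,r}W^{-r}$. We compute with only two of the defining relations:
\begin{gather}
\label{dr1}[x^+_{i,r},x^-_{j,s}]=\delta_{i,j}\,\frac{\Phi^+_{i,r+s}-\Phi^-_{i,r+s}}{q^{d_i}-q^{-d_i}},\\
\label{dr2}\Phi_i^\pm(Z)\,x_j^-(W)=\frac{Z-q^{b_{ij}}W}{q^{b_{ij}}Z-W}\;x_j^-(W)\,\Phi_i^\pm(Z).
\end{gather}
Here and in \eqref{hw}, rational functions are expanded in powers of $Z^{\mp1}$.

Let $\PZ$ be the free commutative monoid on the symbols $\bomega_{i,q^r}$, $i\in I$, $r\in\bz$, and let $\wt$ be the homomorphism sending $\bomega_{i,q^r}$ to $\omega_i$. For $\bpi\in\PZ$, the finite--dimensional irreducible module $V(\bpi)$ is generated by a vector $v$ of weight $\wt\bpi$ with
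\begin{equation}\label{hw}
x^+_{i,r}v=0,\qquad \Phi_i^\pm(Z)v=\prod_{r}\frac{q^{d_i}Z-q^r}{Z-q^{r+d_i}}\;v.
\end{equation}
The product runs over the factors $\bomega_{i,q^r}$ of $\bpi$, counted with multiplicity.

\subsection{The classical limit and the modules $L^\xi(\bpi)$}\label{limit}
Set $q=e^\hbar$ and extend scalars to $\bc((\hbar))$. Let $V_\hbar$ be the $\bc[[\hbar]]$--span of the vectors $x^-_{i_m,r_m}\cdots x^-_{i_1,r_1}v$. We recall the following facts from \cite{CPweyl,Cha}; see also \cite[Section 2.1]{BCM}.

The module $V_\hbar$ is free of rank $\dim V(\bpi)$. The quotient $\overline V=V_\hbar/\hbar V_\hbar$ is a module for $\lie g\otimes\bc[t,t^{-1}]$, on which $x^\pm_{i,r}$ acts as $x_i^\pm\otimes t^r$. It is generated by the image $\bar v$ of $v$. This vector is killed by $\lie n^+\otimes\bc[t,t^{-1}]$, and $h\otimes f$ acts on it by $f(1)\,(\wt\bpi)(h)$ for $h\in\lie h$. Finally, $\lie g\otimes(t-1)^N\bc[t,t^{-1}]$ acts as zero for large $N$. Since $q$--factorials are units in $\bc[[\hbar]]$, the integral form with divided powers has the same limit.

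Put $u=\log t\in\bc[[t-1]]$, so that $\overline V$ is a module for $\lie g\otimes\bc[[u]]$.

\begin{defn}
A \emph{coordinate} is a series $\xi\in u\bc[[u]]$ with non--zero linear term. The $\lie g[t]$--module $L^\xi(\bpi)$ is the pull--back of $\overline V$ through $x\otimes t^r\mapsto x\otimes\xi^r$.
\end{defn}

The module $L(\bpi)$ of the introduction corresponds to the coordinate $e^u-1$.

\subsection{The logarithmic coordinate}

\begin{thm}\label{logthm}
For all $\lie g$ and all $\bpi\in\PZ$, the $\lie g[t]$--module $L^u(\bpi)$ is graded.
\end{thm}

Thus $L(\bpi)$ is always the twist of a graded module by an automorphism of $\lie g\otimes\bc[t]/(t^N)$.

\subsection{A criterion for the other coordinates}\label{criterion}
Let $\Ann(\bpi)\subset\bu(\lie g[u])$ be the annihilator of $\bar v$. For $k\ge0$, let $\partial_k$ be the derivation of $\bu(\lie g[u])$ induced by $u^{k+1}\frac{d}{du}$. Theorem \ref{logthm} has the following consequence.

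\begin{prop}
Let $\xi$ be a coordinate and write $\xi/\xi'=u+\sum_{k\ge1}\gamma_ku^{k+1}$. Then $L^\xi(\bpi)$ is graded if and only if $\partial_k\Ann(\bpi)\subset\Ann(\bpi)$ whenever $\gamma_k\ne0$. In particular, the following are equivalent:
\begin{enumerate}
\item[(i)] $L(\bpi)$ is graded;
\item[(ii)] $\Ann(\bpi)$ is stable under all the $\partial_k$;
\item[(iii)] $L^\xi(\bpi)$ is graded for every coordinate $\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
We may work in the enveloping algebra of $\lie g\otimes\bc[u]/(u^N)$ for large $N$. The vector $\bar v$ spans a weight space, so it is homogeneous in any grading. Hence $L^\xi(\bpi)$ is graded if and only if the annihilator of $\bar v$ is stable under
$$\xi\frac{d}{d\xi}=\partial_0+\sum_{k\ge1}\gamma_k\partial_k.$$
By Theorem \ref{logthm} the annihilator is homogeneous in $u$. Since $\partial_k$ has degree $k$, the first assertion follows. For $\xi=e^u-1$ we have $\xi/\xi'=1-e^{-u}$, and no $\gamma_k$ is zero.
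\end{proof}

\subsection{The main result: ungraded limits}\label{mainsec}

\begin{thm}\label{main}
Assume that $\lie g$ has rank at least two. For every $k\ge1$ there exists $\bpi\in\PZ$ such that $\Ann(\bpi)$ is not stable under $\partial_k$. For such $\bpi$, the module $L(\bpi)$ is not graded.
\end{thm}

\begin{cor}
Let $\xi$ be a coordinate. The modules $L^\xi(\bpi)$, $\bpi\in\PZ$, are all graded if and only if $\lie g=\lie{sl}_2$ or $\xi$ is a scalar multiple of $\log t$.
\end{cor}

\begin{proof}
For $\lie{sl}_2$, every $V(\bpi)$ is a tensor product of Kirillov--Reshetikhin modules \cite{CPqa}. By \cite{Naoi4}, the module $L(\bpi)$ is then the fusion product of the limits of the factors, and so it is graded. Now use Proposition \ref{criterion}. In higher rank, note that $\xi/\xi'=u$ only if $\xi$ is a multiple of $u$. The assertion follows from the two theorems and the same proposition.
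\end{proof}

\subsection{An example}\label{example}
Let $\lie g=\lie{sl}_3$ and take
$$\bpi=\big(\bomega_{2,q^{-3}}\,\bomega_{1,1}\,\bomega_{2,q^3}\big)\,
\big(\bomega_{2,q^{-11}}\;\bomega_{1,q^{-8}}\bomega_{1,q^{-6}}\cdots\bomega_{1,q^{6}}\bomega_{1,q^8}\;\bomega_{2,q^{11}}\big)^2,$$
so that $\wt\bpi=19\omega_1+6\omega_2$. We shall construct an element $\rho\in\Ann(\bpi)$ of degree $6$ with
$$(\partial_1\rho)\,\bar v=-10\,\big([x_1^-,x_2^-]\otimes u^5\big)(x_1^-\otimes u^2)\,\bar v\ne0.$$
Hence $L(\bpi)$ is not graded.

\subsection{The connection with earlier work}
In the example, each string at the node $1$ has a parameter of the node $2$ at both ends, at ratio $q^{\pm3}$. This is the ratio which defines the prime modules of \cite{BCM}, and Section 2.3 of that paper shows how it produces a relation in the limit. In our notation its effect is that a zero of one rational function cancels a pole of another; see Lemma \ref{twoletters}.

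Section 5 of \cite{BCM} applies $\lie h[t]$ to an inhomogeneous relation in order to reach a homogeneous one. The same action appears below as multiplication by polynomials. It turns the determination of a weight space into a problem about ideals.

Residue formulae such as the one in Lemma \ref{matrix} are standard in the theory of shuffle algebras; see \cite{Enr} and, for irreducible modules, \cite{FJMM,Neg}. The passage from trigonometric to rational functions by means of invertible power series is the device used in \cite{GTL} to compare quantum loop algebras with Yangians. We give a direct proof of Theorem \ref{logthm} because we need the explicit description of $\Ann(\bpi)$ which comes with it.

\subsection{An outline of the proof}
There are five steps.

(i) We describe $\Ann(\bpi)$ by the vanishing of certain iterated residues. This proves Theorem \ref{logthm}.

(ii) For each $k$ we construct a pair of polynomials $b,c$ of some degree $n$, with integer roots and with $y^k$ dividing $b(y)+c(y)$. The pair determines $\bpi$.

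(iii) For this $\bpi$ and the weight $2\alpha_1+\alpha_2$, we convert the vanishing of the residues into membership in explicit ideals.

(iv) The divisibility in (ii) is used twice. It produces a relation $\rho\in\Ann(\bpi)$, and it shows that $([x_1^-,x_2^-]\otimes u^{2n-1})(x_1^-\otimes u^{n-1})\bar v\ne0$.

(v) We show that $(\partial_k\rho)\bar v$ is a non--zero multiple of the vector in (iv).

These steps occupy Sections \ref{sec:res}, \ref{sec:family}, \ref{sec:weight}, \ref{sec:relation} and \ref{sec:final}, respectively.

\subsection{Further questions}
We do not know how to characterize the elements $\bpi$ for which $L(\bpi)$ is graded. The divisibility in step (ii) is an instance of Baxter's equation, and one can ask whether Bethe equations govern the other weight spaces as well. Theorem \ref{logthm} attaches a graded character to every $V(\bpi)$, $\bpi\in\PZ$. It would be interesting to have a formula for it.

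\section{Residues and relations in the classical limit}\label{sec:res}

In this section $\lie g$ and $\bpi\in\PZ$ are arbitrary. We carry out the first step and prove Theorem \ref{logthm}.

\subsection{Null families}\label{null}
With the product taken as in \eqref{hw}, set
$$\zeta_{ij}(z,w)=\frac{z-w+b_{ij}\hbar}{z-w},\qquad
\psi_i(z)=\prod_r\frac{z-(r-d_i)\hbar}{z-(r+d_i)\hbar}.$$
Fix a sum $\beta$ of $m$ simple roots. A \emph{word} is a sequence $\bi=(i_1,\dots,i_m)$ with $\alpha_{i_1}+\dots+\alpha_{i_m}=\beta$. A \emph{family} $\bof=(f_\bi)$ assigns to each word a polynomial or a power series in $z_1,\dots,z_m$, possibly depending on $\hbar$. For a word $\bj$ and a polynomial or power series $g$, define
\begin{gather}
\notag F_\bj(\bof)=\sum_{\sigma\in S_m}f_{(j_{\sigma(1)},\dots,j_{\sigma(m)})}(w_{\sigma(1)},\dots,w_{\sigma(m)})\prod_{r<s}\zeta_{j_{\sigma(r)}j_{\sigma(s)}}(w_{\sigma(r)},w_{\sigma(s)}),\\
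\label{pairing} I_\bj(g,\bof)=\Res_{w_1}\cdots\Res_{w_m}\ \frac{g(w_1,\dots,w_m)\,F_\bj(\bof)\,\prod_r\psi_{j_r}(w_r)}{\prod_{r<s}\zeta_{j_sj_r}(w_s,w_r)}.
\end{gather}
The factors $w_r-w_s$ cancel in each term of \eqref{pairing}, and the residue in $w_m$ is taken first.

The residues have the following meaning. If $P$ is a homogeneous polynomial which is monic of degree $p$ in $w$, then $\Res_w(f/P)$ is the coefficient of $w^{p-1}$ in the remainder of $f$ on division by $P$. For polynomial or convergent $f$, this is the sum of the residues at the roots of $P$. The operation shifts degrees by a constant, so it is defined and continuous on power series.

\begin{defn}
A family of polynomials in $z_1,\dots,z_m$ is \emph{null} if, after setting $\hbar=1$, we have $I_\bj(g,\bof)=0$ for all words $\bj$ and all polynomials $g$.
\end{defn}

Define $x_\bi[f]\in\bu(\lie n^-[u])$ linearly in $f$ by
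$$x_\bi[z_1^{r_1}\cdots z_m^{r_m}]=(x^-_{i_m}\otimes u^{r_m})\cdots(x^-_{i_1}\otimes u^{r_1}),$$
and put $x[\bof]=\sum_\bi x_\bi[f_\bi]$.

\begin{prop}
Let $\bof$ be a family of polynomials in $z_1,\dots,z_m$.
\begin{enumerate}
\item[(i)] If $x[\bof]\bar v=0$, the same is true for every homogeneous component of $\bof$.
\item[(ii)] Suppose that $\bof$ is homogeneous of degree $D$. Then $x[\bof]\bar v=0$ if and only if $\bof$ is the component of degree $D$ of a null family of degree at most $D$.
\end{enumerate}
\end{prop}

\subsection{Matrix coefficients}\label{matrix}
Let $\tilde\zeta_{ij}$ and $\tilde\psi_i$ be obtained from $\zeta_{ij}$ and $\psi_i$ by replacing each linear factor $l$ by $2\sinh(l/2)$. Let $\tilde I_\bj$ be the corresponding version of \eqref{pairing}. For Laurent polynomials in the exponentials of the variables, define $X^-_\bi[f]$ and $X^+_\bj[g]$ linearly by
$$X^-_\bi[e^{r_1z_1+\dots+r_mz_m}]=x^-_{i_m,r_m}\cdots x^-_{i_1,r_1},\qquad
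X^+_\bj[e^{r_1w_1+\dots+r_mw_m}]=x^+_{j_1,r_1}\cdots x^+_{j_m,r_m},$$
and put $X^-[\bof]=\sum_\bi X^-_\bi[f_\bi]$.

\begin{lem}
We have $X^+_\bj[g]\,X^-[\bof]\,v=\prod_r(q^{d_{j_r}}-q^{-d_{j_r}})^{-1}\,\tilde I_\bj(g,\bof)\,v$.
\end{lem}

\begin{proof}
With $Z=e^z$ and $W=e^w$, the rational function in \eqref{dr2} is $\tilde\zeta_{ji}(w,z)/\tilde\zeta_{ij}(z,w)$, and the one in \eqref{hw} is $\tilde\psi_i(z)$. For a rational function of $Z$, the constant term at $\infty$ minus the constant term at $0$ is the sum of its residues in $\bc^\times$ with respect to $dZ/Z=dz$. In our situation all these poles tend to $Z=1$ as $\hbar$ and the other variables tend to $0$.

Move $x^+_{j,r}$ to the right using \eqref{dr1}, and then move $\Phi_j^\pm$ to the right using \eqref{dr2}. This gives
$$(q^{d_j}-q^{-d_j})\,x^+_{j,r}X^-_\bi[f]\,v=\sum_{p:\,i_p=j}X^-_{\bi\setminus p}\Big[\Res_{z_p}e^{rz_p}f\,\tilde\psi_j(z_p)\prod_{s<p}\frac{\tilde\zeta_{i_sj}(z_s,z_p)}{\tilde\zeta_{ji_s}(z_p,z_s)}\Big]v,$$
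where $\bi\setminus p$ is $\bi$ with its $p$--th letter removed.

Apply this formula $m$ times, and call $w_s$ the variable of the letter removed by the $s$--th factor of $X_\bj^+[g]$. A pair $r<s$ contributes $\tilde\zeta_{j_rj_s}(w_r,w_s)/\tilde\zeta_{j_sj_r}(w_s,w_r)$ if $w_r$ precedes $w_s$ in $\bi$, and contributes $1$ otherwise. The resulting sum is $\tilde I_\bj(g,\bof)$.
\end{proof}

\subsection{Proof of Proposition \ref{null}}
Let $\mathcal F=\bigoplus_\bi\bc[[z_1,\dots,z_m,\hbar]]$. Since $V(\bpi)$ is irreducible, a vector of weight $\wt\bpi-\beta$ which is killed by all the $X_\bj^+[g]$ is zero. Hence finitely many of the matrix coefficients in Lemma \ref{matrix} form a system of linear coordinates on this weight space.

By the lemma, the map $\bof\mapsto X^-[\bof]v$ therefore extends continuously to a surjection of $\mathcal F$ onto $(V_\hbar)_{\wt\bpi-\beta}$. Its kernel is
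$$\tilde{\mathcal K}=\{\bof\in\mathcal F:\ \tilde I_\bj(g,\bof)=0\ \text{ for all }\bj,\ g\},$$
where, by continuity, $g$ may run over all power series. Modulo $\hbar$ this surjection is $\bof\mapsto x[\bof]\bar v$, because $t=e^u$. So the kernel of the latter map is the image of $\tilde{\mathcal K}$ in $\mathcal F/\hbar\mathcal F$.

Define $\mathcal K$ in the same way, with $I_\bj$ in place of $\tilde I_\bj$. The quotients $\tilde\psi_i/\psi_i$ and $\tilde\zeta_{ij}/\zeta_{ij}$ are power series congruent to $1$ modulo $\hbar$. Put $\epsilon_\bi=\prod_{r<s}(\tilde\zeta_{i_ri_s}/\zeta_{i_ri_s})(z_r,z_s)$. Then
$$\tilde I_\bj(g,(f_\bi))=I_\bj(\eta_\bj g,(\epsilon_\bi f_\bi))$$
for an invertible power series $\eta_\bj$. Thus multiplication by $(\epsilon_\bi)$ maps $\tilde{\mathcal K}$ onto $\mathcal K$, and the two spaces have the same image in $\mathcal F/\hbar\mathcal F$.

Give $\hbar$ degree one. Each $I_\bj$ is homogeneous, so $\mathcal K$ contains the homogeneous components of its elements. This proves (i). Setting $\hbar=1$ identifies the homogeneous elements of $\mathcal K$ of degree $D$ with the null families of degree at most $D$. Under this identification, reduction modulo $\hbar$ takes the component of degree $D$. This proves (ii).\qed

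\subsection{Proof of Theorem \ref{logthm}}
The left ideal $\Ann(\bpi)$ is generated by $\lie n^+[u]$, by the elements $h\otimes u^r-\delta_{r,0}(\wt\bpi)(h)$ with $h\in\lie h$, and by its intersection with $\bu(\lie n^-[u])$. The elements $x[\bof]$ exhaust the weight space of weight $-\beta$ in $\bu(\lie n^-[u])$. By Proposition \ref{null}(i), the intersection is homogeneous. Hence so is $\Ann(\bpi)$.\qed

\section{A family of Drinfeld polynomials}\label{sec:family}

We establish the second step. From now on $k\ge1$ is fixed, $\lie g$ has rank at least two, and $\hbar=1$.

\subsection{Bethe pairs}\label{bethe}

\begin{defn}
A \emph{Bethe pair of order $k$} is a pair $b,c$ of monic polynomials of the same degree $n>k$ with the following properties.
\begin{enumerate}
\item[(B1)] $b=(y+1)^kb_0$ and $c=(y-1)^kc_0$, where $b_0$ and $c_0$ are coprime and their roots are non--zero integer multiples of $5$.
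\item[(B2)] $b+c=2y^k\tau$ for a polynomial $\tau$.
\item[(B3)] $b(x-1)/c(x)=p_1(x+1)/p_1(x)$ for a monic polynomial $p_1$ with integer roots.
\end{enumerate}
\end{defn}

Condition (B2) is Baxter's equation $b_0(y)Q(y+1)+c_0(y)Q(y-1)=2\tau(y)Q(y)$ for $Q=y^k$; see \cite{Bax}. Condition (B1) gives the following facts, which we use repeatedly:
\begin{equation}\label{sep}
\begin{gathered}
\gcd(c(y),c(y+r))=\gcd(b(y),b(y+r))=1,\qquad r\in\bz,\ 0<|r|\le3,\\
\gcd(c(y),b(y+r))=1\quad\text{for }r=-1,0,1,2,\qquad \gcd(c(y),b(y-2))=(y-1)^k.
\end{gathered}
\end{equation}

\begin{prop}
Bethe pairs of order $k$ exist.
\end{prop}

\begin{proof}
There exist positive integers $N_1<\dots<N_k$ such that $N_i-N_j$ divides $N_i$ for all $i\ne j$; compare \cite{HB}. Indeed, if $N_1,\dots,N_r$ have this property and $P$ is their product, then so do $P,P+N_1,\dots,P+N_r$. After scaling, we may assume that all the $N_i$ are multiples of $5$. The Lagrange polynomials for the nodes $1/N_i$ are
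$$l_i(z)=\prod_{j\ne i}\frac{(zN_j-1)N_i}{N_j-N_i},\qquad 1\le i\le k,$$
and they have integer coefficients.

Choose a multiple $N_{k+1}>N_k$ of $5$ so large that the rational numbers $\epsilon_i=l_i(0)-l_i(1/N_{k+1})$ satisfy $\sum_i|\epsilon_i|<1$. Let $M$ be an even positive integer with $M\epsilon_i\in\bz$ for all $i$, and set
$$m_i=l_i(0)-k\,l_i(1)+M\epsilon_i\quad(1\le i\le k),\qquad m_{k+1}=M.$$
Taking $M$ large, we may assume that $m_i+\dots+m_{k+1}>0$ for all $i$. Lagrange interpolation gives
\begin{equation}\label{moments}
k+\sum_{i=1}^{k+1}m_iN_i^{-j}=(M+1)\,\delta_{j,0},\qquad 0\le j<k.
\end{equation}
Define
$$c(y)=(y-1)^k\prod_{m_i>0}(y-N_i)^{m_i}\prod_{m_i<0}(y+N_i)^{-m_i},\qquad b(y)=-c(-y).$$
The case $j=0$ of \eqref{moments} shows that $\deg c$ is odd. So $b$ is monic, and (B1) holds. Next,
$$\log\frac{c(y)}{c(-y)}=-2\sum_{j\ \mathrm{odd}}\Big(k+\sum_im_iN_i^{-j}\Big)\frac{y^j}{j},$$
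and the other cases of \eqref{moments} give (B2).

Finally, let $P_r(x)=\prod_{j=2-r}^{r}(x-j)$. Then $P_r(x+1)/P_r(x)=(x-1+r)/(x-r)$, and hence the identity in (B3) holds with
$$p_1=P_1^k\prod_{m_i>0}P_{N_i}^{m_i}\prod_{m_i<0}P_{N_i+1}^{m_i}.$$
This is a polynomial, since $P_r$ divides $P_{r+1}$ and the sums $m_i+\dots+m_{k+1}$ are positive.
\end{proof}

\subsection{The element $\bpi$}\label{defpi}
Fix a Bethe pair of order $k$ and put
$$a(y)=c(y-1),\qquad p_2=ab,\qquad \ell=\deg p_1.$$
We have $\ell\ge1$ by \eqref{sep}. Unless another argument is shown, $a$, $b$ and $\tau$ are polynomials in $y$.

Choose two adjacent nodes, labelled $1$ and $2$, with $d_1\ge d_2$, and write $d=d_1$. Then $b_{12}=-d$, the integer $d_2$ divides $d$, and $2\alpha_1+\alpha_2$ is not a root. Define
$$\bpi=\prod_{p_1(j)=0}\bomega_{1,q^{2d(j-1)}}\ \prod_{p_2(j)=0}\ \prod_{s=1}^{d/d_2}\bomega_{2,q^{2dj-(2s-1)d_2}},$$
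where roots are counted with multiplicity. The example in Section \ref{example} comes from the Bethe pair of order one
$$b=(y+1)(y+5)^2,\qquad c=(y-1)(y-5)^2,$$
for which $\tau=y^2+35$, $p_1=P_1P_5^2$, $n=3$ and $\ell=19$.

Substitute $z=2dx-d$ for a variable attached to the letter $1$, and $z=2dy$ for a variable attached to the letter $2$. On polynomials of degree at most $D$, this multiplies the component of degree $D$ by $(2d)^D$. So Proposition \ref{null} holds unchanged in the new variables. We now have
\begin{gather}
\label{psis}\psi_1(x)=\frac{b(x-1)}{c(x)},\qquad \psi_2(y)=\frac{p_2(y+1)}{p_2(y)}=\frac{c(y)\,b(y+1)}{a(y)\,b(y)},\\
\notag\zeta_{11}(x,x')=\frac{x-x'+1}{x-x'},\qquad \zeta_{12}(x,y)=\frac{x-y-1}{x-y-\frac12},\qquad \zeta_{21}(y,x)=\frac{x-y}{x-y-\frac12}.
\end{gather}
The fractions in \eqref{psis} are reduced, by \eqref{sep}. The common denominator of $\zeta_{12}$ and $\zeta_{21}$ cancels in \eqref{pairing}, and we omit it.

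\section{The weights $\alpha_1+\alpha_2$ and $2\alpha_1+\alpha_2$}\label{sec:weight}

We turn to the third step. Write $\Res^P_x$ for the sum of the residues at the roots of $P(x)$. Write $f[x,x']=(f(x)-f(x'))/(x-x')$ for a divided difference, and $f[x,x',x'']$ for a second divided difference. We denote the complete homogeneous symmetric polynomials by $h_m$, with $h_m=0$ for $m<0$. A \emph{unit} is a rational function which is regular and non--zero at the points under discussion.

We use the following elementary fact, and its analogues in one and three variables. For a fixed unit $\eta$, we have $\Res^P_x\Res^{P'}_y\,g\eta F/(P(x)P'(y))=0$ for all polynomials $g$ if and only if $F\in(P(x),P'(y))$.

\subsection{Words with two letters}\label{twoletters}
To a family of weight $\alpha_1+\alpha_2$ we attach the polynomial $F=(x-y-1)f_{12}+(x-y)f_{21}$. The two expressions \eqref{pairing} are
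$$\Res_x\Res_y\frac{gF\,\psi_1(x)\psi_2(y)}{x-y},\qquad \Res_y\Res_x\frac{gF\,\psi_1(x)\psi_2(y)}{x-y-1}.$$
We call a polynomial $F(x,y)$ null if both vanish for all $g$.

\begin{lem}
The polynomial $F(x,y)$ is null if and only if $F\in(c(x),ab)$ and $a$ divides $F(y+1,y)$.
\end{lem}

\begin{proof}
In the first expression the inner residue is $\psi_1(x)$ times a polynomial, so the outer residue may be replaced by $\Res^c_x$. The pole $y=x$ contributes a polynomial multiple of $\psi_1(x)\psi_2(x)$, which is regular at the roots of $c$. What remains is $\Res_x^c\Res_y^{ab}$ of a unit times $gF/(c(x)ab)$. This vanishes for all $g$ exactly when $F\in(c(x),ab)$.

Assume that this is so. In the second expression the outer residue is $\Res_y^{ab}$, and only the pole $x=y+1$ contributes. At the roots of $ab$, the function $\psi_1(y+1)\psi_2(y)$ is a unit divided by $a$. This gives the second condition.
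\end{proof}

\subsection{Words with three letters}\label{symbols}
Put $x^-_{12}=[x_1^-,x_2^-]$; this element commutes with $x_1^-$. Let $R$ be the ring of polynomials in $x,x',y$ which are symmetric in $x,x'$, and write $\Sym f=f(x,x',y)+f(x',x,y)$. For $H=\sum H_{rsp}x^rx'^sy^p\in R$ and $G=\sum G_{rp}x^ry^p$, define
$$\{H,G\}=\frac12\sum H_{rsp}(x_2^-\otimes u^p)(x_1^-\otimes u^s)(x_1^-\otimes u^r)+\sum G_{rp}(x^-_{12}\otimes u^p)(x_1^-\otimes u^r).$$

Consider a family of weight $2\alpha_1+\alpha_2$. In each word, let $x$ be the variable of the first letter $1$ and $x'$ that of the second. Put $f=f_{112}+f_{121}+f_{211}$, $f'=f_{121}+f_{211}$ and $f''=f_{211}$. Then all the $F_\bj(\bof)$ are equal to
\begin{equation}\label{shuffle}
F=\Sym\Big(\frac{x-x'+1}{x-x'}\big((x-y-1)(x'-y-1)f+(x-y-1)f'+(x'-y)f''\big)\Big)\in R.
\end{equation}
Whether the family is null depends only on $F$, and we then call $F$ null.

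\begin{defn}
For $F\in R$ put $F^+(x,y)=F(x,y+1,y)$. We say that $F$ is \emph{$D$--admissible} if $\deg F\le D+2$ and $F^+=(x-y)\tilde G$ with $\deg\tilde G\le D$. In this case the component of $F$ of degree $D+2$ vanishes at $x'=y$, and so equals $(x-y)(x'-y)H$ for some $H\in R$. The \emph{symbol} of $F$ is the pair $(H,G)$, where $G$ is the component of $\tilde G$ of degree $D$.
\end{defn}

\begin{lem}
Let $H$ and $G$ be homogeneous of degree $D$. Then $\{H,G\}\in\Ann(\bpi)$ if and only if $(H,G)$ is the symbol of a null $D$--admissible polynomial.
\end{lem}

\begin{proof}
Commuting $x_2^-$ to the left gives
$$x[\bof]=\{\Sym f,\ f'(x,y,y)+f''(y,x,y)\}.$$
On the other hand, \eqref{shuffle} gives
$$\frac{F^+}{x-y}=f'(x,y+1,y)+f''(y+1,x,y)+\frac{f''(x,y+1,y)-f''(y+1,x,y)}{x-y-1}.$$
Hence, if $\bof$ has degree at most $D$, then $F$ is $D$--admissible. Its symbol is the component of degree $D$ of the pair in the first display.

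Conversely, let $F$ be $D$--admissible. Subtract from it the polynomial \eqref{shuffle} with $f=f''=0$ and $f'=\tilde G$. The difference vanishes at $x'=y+1$, so it equals $2(x-y-1)(x'-y-1)f$ for some $f\in R$ of degree at most $D$. Thus $F$ comes from a family of degree at most $D$. The lemma now follows from Proposition \ref{null}(ii).
\end{proof}

Multiplying $F$ by $y$, we see that $\{H,G\}\in\Ann(\bpi)$ implies $\{yH,yG\}\in\Ann(\bpi)$.

\subsection{The null polynomials}\label{nullcrit}

\begin{prop}
Let $F$ be $D$--admissible for some $D$. Then $F$ is null if and only if the following three conditions hold:
\begin{enumerate}
\item[(N1)] $(x-x')F\in(c(x),c(x'),ab)$ and $F(x,x-1,y)\in(c_0(x),ab)$;
\item[(N2)] $F^+\in(c(x),a)$;
\item[(N3)] $F^+\in(x-y-2,(x-1)^k)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that (N1) is equivalent to the vanishing of \eqref{pairing} for the word $(1,1,2)$. Put $\Omega=\psi_1(x)\psi_1(x')(x'-x)/(x'-x+1)$. For a polynomial $P(x,x')$ we have
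\begin{equation}\label{rankone}
\Res_x\Res_{x'}P\,\Omega=\Res_x^c\Res^c_{x'}P\,\Omega-\Res_x^{c_0}P(x,x-1)\,\psi_1(x)\psi_1(x-1).
\end{equation}
The root $x=1$ is absent from the last term because $\psi_1(x-1)$ vanishes there to order $k$. At the roots of $c_0$, the function $\psi_1(x-1)$ is a unit.

We apply \eqref{rankone} to
$$P=\Res_y\frac{gF\psi_2(y)}{(x-y)(x'-y)}.$$
Write $P=P'+P''$, where $P'$ is the contribution of the roots of $ab$, and $P''$ is the divided difference of $gF\psi_2$ at $y=x$ and $y=x'$. By \eqref{sep}, both are regular at the points occurring on the right of \eqref{rankone}.

The function $P''$ contributes nothing. Indeed, $c$ divides the numerator of $\psi_2$, so $(x'-x)P''$ lies locally in $(c(x),c(x'))$. Also $F(x,x-1,x-1)=F^+(x-1,x-1)=0$, so $P''(x,x-1)$ is locally divisible by $c(x)$.

The contribution of $P'$ is
$$\Res^c_x\Res^c_{x'}\Res^{ab}_y\frac{\eta\,g\,(x-x')F}{c(x)c(x')\,ab}+\Res^{c_0}_x\Res^{ab}_y\frac{\eta'\,(gF)(x,x-1,y)}{c_0(x)\,ab},$$
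with units $\eta,\eta'$. The two terms are supported at disjoint finite sets of points $(x,x',y)$. Hence their sum vanishes for all $g$ if and only if (N1) holds.

Assume (N1) from now on. For the other two words, the first residue is taken in $x'$. They impose the condition that, for all $r\ge0$, the polynomial
$$F_r(x,y)=\Res_{x'}\frac{\chi(x')}{(x'-x+1)(x'-y-1)},\qquad \chi(x')=x'^{\,r}(x'-x)F(x,x',y)\psi_1(x'),$$
is null in the sense of Section \ref{twoletters}. We examine the two conditions of Lemma \ref{twoletters}.

Setting $x=y+1$ gives $F_r(y+1,y)=\Res_{x'}x'^{\,r}\tilde G(x',y)\psi_1(x')$. This is divisible by $a$ for all $r$ if and only if $\tilde G\in(c(x),a)$. Since $x-y$ is invertible modulo that ideal, the condition is equivalent to (N2).

Assume (N2) as well. It remains to decide when $F_r\in(c(x),ab)$, and we work locally at a zero of this ideal. There neither $x-1$ nor $y+1$ is a root of $c$. The residues at the roots of $c(x')$ lie in the ideal by (N1). So $F_r$ is congruent to $\chi[x-1,y+1]$.

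Now $\chi(x-1)$ lies in the ideal, by (N1) and the vanishing of $\psi_1(x-1)$ at $x=1$. So does $\chi(y+1)$, by (N2), because it is a multiple of $bF^+$. Thus there is no further condition unless $x-1=y+1$ at the point. By \eqref{sep}, this happens only at $(x,y)=(1,-1)$.

At this point put $X=x-1$ and $Y=y+1$, so that the ideal is $(X^k,Y^k)$. Near $x'=0$ we have $\chi(x')=x'^{\,k+r}F$ up to a unit. By the Leibniz rule, $\chi[X,Y]$ is congruent to a unit times $Y^rh_{k-1}(X,Y)F^+$. The annihilator of $h_{k-1}(X,Y)$ in $\bc[X,Y]/(X^k,Y^k)$ is generated by $X-Y$. So the remaining condition is (N3).
\end{proof}

\section{A relation and a non--zero vector}\label{sec:relation}

This section contains the fourth step. By an \emph{$E$--combination} of given polynomials we mean a sum of multiples of them in which every term has degree at most $E$.

\subsection{Generators for the condition (N1)}\label{gens}
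Let $J\subset R$ be the ideal defined by (N1). For $f\in\bc[x,y]$ put
$$S_f=\Sym\frac{f\,c(x)\,(x-x'+1)}{x-x'},\qquad T_f=\Sym\frac{f\,c(x)\,c_0(x')}{x-x'}.$$
These polynomials lie in $J$, and so does $ab$. Let $J_0\subset R$ be the ideal generated by
$$x^{n+r}+x'^{\,n+r},\qquad (xx')^{n-k}h_{k-1+r}(x,x')\quad(r\ge0),\qquad y^{2n}.$$
These are the leading forms of $S_{x^r}$, $T_{x^r}$ and $ab$. Since $\bc[x,x',y]=R[x]$, the ideal $J_0$ contains $\Sym(x^nf)$ for every polynomial $f$. It follows that
\begin{equation}\label{hinJ}
h_m(x,x')\in J_0\qquad\text{for }m\ge2n-k-1,
\end{equation}
because every monomial of $h_m-(xx')^{n-k}h_{m-2n+2k}$ has an exponent at least $n$.

\begin{lem}
The ideal of leading forms of $J$ is $J_0$. Consequently, every element of $J$ of degree at most $E$ is an $E$--combination of $ab$ and the $S_{x^r}$, $T_{x^r}$, $r\ge0$.
\end{lem}

\begin{proof}
The two conditions in (N1) define ideals of $R$ with quotients
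$$\textstyle\bigwedge^2\big(\bc[x]/(c)\big)\otimes\bc[y]/(ab)\qquad\text{and}\qquad\bc[x,y]/(c_0(x),ab).$$
Their supports are disjoint by \eqref{sep}. Hence $\dim R/J=2n\big(\binom n2+n-k\big)$.

The quotient $R/(J_0,y)$ is spanned by two sets. The first consists of the $\Sym(x^rx'^s)$ with $s\le r<n$ and $s<n-k$. The second is $(xx')^{n-k}$ times a basis of $\bc[x,x']^{S_2}/(h_{k-1},h_k)$, a space of dimension $\binom k2$. Therefore
$$\dim R/J_0\le2n\Big(\binom{n+1}2-\binom{k+1}2+\binom k2\Big)=\dim R/J.$$
The ideal of leading forms of $J$ contains $J_0$ and has the same codimension as $J$. So it equals $J_0$. The last assertion follows by induction on the degree.
\end{proof}

\subsection{Restriction to $x'=y+1$}
Define the following elements of $\bc[x,y]$:
$$A=(x-y)c(x),\qquad B=c(x)c_0(y+1),\qquad S=S_1^+,\qquad T=T_1^+.$$
Their degrees are $n+1$, $2n-k$, $n$ and $2n-k-1$. Regarding $f$ as a function of $x$, the definitions give
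\begin{gather}
\label{id1}S_f^+=f(y+1)S+f[x,y+1]A,\qquad T_f^+=f(y+1)T+f[x,y+1]B,\\
\label{id2}S=2c(x)-(x-y-2)\,c[x,y+1]=2c(y+1)+(x-y)\,c[x,y+1],\\
\label{id3}T=c_0(x)c_0(y+1)h_{k-1}(x-1,y)=c_0(x)\,c[x,y+1]-c(x)\,c_0[x,y+1].
\end{gather}
From \eqref{id2}, \eqref{id3} and $c(y+1)=y^kc_0(y+1)$ we obtain
\begin{gather}
\label{id4}(x-1)^kT=h_{k-1}(x-1,y)B,\qquad (x-y-2)T=2B+c_0[x,y+1]A-c_0(x)S,\\
\label{id5}c(x)S=2y^kB+c[x,y+1]A.
\end{gather}
In \eqref{id4} and \eqref{id5}, no term on the right has larger degree than the left side.

\subsection{The relation}\label{relation}
Set
$$F^\circ=a\,\big(T_{x-y-1}-\tau S_1+c_0(y+1)\,b\big),\qquad N=2n-k-2,\qquad s=\frac{n-\ell}2.$$

\begin{prop}
The polynomial $F^\circ$ is $(n+N)$--admissible and null. Its symbol is $(y^nH^\circ,y^nG^\circ)$, where
$$H^\circ\in h_N(x,x',y)+J_0,\qquad G^\circ=\sum_{i=0}^{n-1}(s-n+1+i)\,x^iy^{N-i}.$$
\end{prop}

\begin{proof}
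By \eqref{id1},
\begin{equation}\label{Fplus}
(F^\circ)^+=a\,\big(B-\tau S+c_0(y+1)\,b\big).
\end{equation}
Substituting $b=2y^k\tau-c(y)$ and the second formula of \eqref{id2}, we get $(F^\circ)^+=(x-y)\tilde G^\circ$, where
\begin{align*}
\tilde G^\circ&=a\,\big(c_0(y+1)\,c[x,y]-\tau\,c[x,y+1]\big)\\
&=a\,\big((c_0(y+1)-\tau)\,c[x,y]-\tau\,c[x,y,y+1]\big).
\end{align*}
By (B3), the coefficient of $y^{n-1}$ in $b-c$ is $n+\ell$. Hence
$$c_0(y+1)-\tau=\frac{2c(y+1)-c(y)-b(y)}{2y^k}=s\,y^{n-k-1}+\text{lower terms}.$$
So $\deg\tilde G^\circ\le n+N$, and the component of that degree is
$$y^n\big(s\,y^{n-k-1}h_{n-1}(x,y)-y^{n-k}h_{n-2}(x,y,y)\big)=y^nG^\circ.$$

We have $\deg F^\circ\le n+N+2$, and the component of that degree is $y^n$ times
$$(xx')^{n-k}\big(h_k(x,x')-y\,h_{k-1}(x,x')\big)-y^{n-k}(x^n+x'^{\,n})+y^{2n-k}.$$
The quotient of $y^m$ on division by $(y-x)(y-x')$ is $h_{m-2}(x,x',y)$. Therefore
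$$H^\circ=h_N(x,x',y)-(x^n+x'^{\,n})\,h_{n-k-2}(x,x',y).$$

Finally, (N1) and (N2) are clear from the definition of $F^\circ$. Condition (N3) follows from \eqref{Fplus}, since $B$, $S$ and $b$ lie in $(x-y-2,(x-1)^k)$.
\end{proof}

\subsection{The non--zero vector}\label{nonzero}

\begin{prop}
We have $(x^-_{12}\otimes u^{2n-1})(x_1^-\otimes u^{n-1})\,\bar v\ne0$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{symbols} there is a null $(3n-2)$--admissible polynomial $F$ with symbol $(0,x^{n-1}y^{2n-1})$. Since the first entry is zero, $\deg F\le E:=3n-1$. By (N1), Lemma \ref{gens} and \eqref{id1}, the polynomial $F^+$ is an $E$--combination of $A$, $B$, $S$, $T$ and $ab$.

We first remove $T$. The ideal $(x-y-2,(x-1)^k)$ contains $A$, $B$, $S$ and $ab$, and it contains $F^+$ by (N3). By \eqref{id3}, $T$ is invertible modulo this ideal. So the coefficient of $T$ lies in the ideal. By division, it is a combination of the two generators without increase of degree. Now \eqref{id4} shows that $F^+$ is an $E$--combination of $A$, $B$, $S$ and $ab$.

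Next consider the ideal $(c(x),a)$. It contains $A$, $B$ and $ab$, and it contains $F^+$ by (N2). At its zeros we have $S=c(y+1)(y+2-x)/(y+1-x)$, which is non--zero by \eqref{sep}. So the coefficient of $S$ is a combination of $c(x)$ and $a$, again without increase of degree. By \eqref{id5}, $F^+$ is an $E$--combination of $A$, $B$, $aS$ and $ab$.

Write each coefficient as a polynomial in $y$ plus a multiple of $x-y$. This gives
\begin{equation}\label{reduced}
F^+=r_1(y)B+r_2(y)\,aS+r_3(y)\,ab+(x-y)G',
\end{equation}
where every term has degree at most $E$, and $G'$ is an $(E-1)$--combination of $c(x)$, $aS$ and $ab$. Setting $x=y$ and using \eqref{id2}, we find
$$r_1\,c(y)\,c_0(y+1)+2r_2\,a\,y^kc_0(y+1)+r_3\,ab=0.$$
By \eqref{sep}, we may write $r_1=a\,r$ and $r_3=c_0(y+1)\,r'$. Both $r$ and $r'$ have degree at most $E-(3n-k)=k-1$, and
$$r\,c+2r_2\,y^k+r'b=0.$$
By (B2), $y^k$ divides $(r-r')c$. Since $c(0)\ne0$, we conclude that $r=r'$, and then $r_2=-r\tau$.

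Comparing \eqref{reduced} with \eqref{Fplus}, we obtain
$$\frac{F^+}{x-y}=r\,\tilde G^\circ+G'.$$
The first term on the right has degree at most $k-1+n+N=3n-3$. The component of $G'$ of degree $3n-2$ lies in the ideal generated by the leading forms $x^n$, $y^n(x^n+y^n)$ and $y^{2n}$. Hence $x^{n-1}y^{2n-1}\in(x^n,y^{2n})$, which is absurd.
\end{proof}

\section{The action of $\partial_k$ on the relation}\label{sec:final}

We complete the proof of Theorem \ref{main}. Write $\langle H,G\rangle=\{y^nH,y^nG\}$, and let $\equiv$ denote congruence modulo $\Ann(\bpi)$. Put
$$\theta=\langle0,x^{n-1}y^{n-1}\rangle.$$
Proposition \ref{nonzero} says that $\theta\not\equiv0$.

\subsection{Three auxiliary relations}\label{aux}

\begin{lem}
We have
\begin{enumerate}
\item[(i)] $\langle H,0\rangle\equiv0$ for $H\in J_0$;
\item[(ii)] $\langle0,G\rangle\equiv0$ for $G\in(x^n,y^n)$;
\item[(iii)] $\big\langle\Sym\big(x'^{\,i}h_{2n-2-i}(x,y)\big),0\big\rangle\equiv-\theta$ for $0\le i\le n-2$.
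\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma \ref{symbols} and Proposition \ref{nullcrit}. If $P\in J$ has leading form $H$, then $(x-y-1)(x'-y-1)P$ is null with symbol $(H,0)$. This proves (i).

Let $P\in R$ be homogeneous. The polynomials $P\,S_{x-y-1}$ and $P\,(x+x'-2y-1)\,ab$ are null. Their symbols are $(0,x^nP(x,y,y))$ and $(0,y^{2n}P(x,y,y))$. Every homogeneous polynomial in $x,y$ has the form $P(x,y,y)$, and (ii) follows.

For (iii), Lemma \ref{twoletters} shows that
$$a\,(c(x)-b)=(x-y-1)\,a\,c[x,y+1]+a\,(c(y+1)-b)$$
is null. It comes from the family with $f_{12}+f_{21}=a\,c[x,y+1]$ and $f_{21}=a\,(c(y+1)-b)$, which has degree at most $2n-1$. By Proposition \ref{null}(ii), there is a constant $\gamma$ with
$$x_{(1,2)}[y^nh_{n-1}(x,y)]+\gamma\,(x^-_{12}\otimes u^{2n-1})\equiv0.$$
Multiplying on the left by $x_1^-\otimes u^i$ gives
$$\big\langle\Sym\big(x'^{\,i}h_{n-1}(x,y)\big),\ y^ih_{n-1}(x,y)+\gamma\,x^iy^{n-1}\big\rangle\equiv0.$$
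Now multiply both entries by $y^{n-1-i}$. Modulo $x^n$ we have $y^{n-1-i}h_{n-1}(x,y)=h_{2n-2-i}(x,y)$. Since $i\le n-2$, the second entry becomes $x^{n-1}y^{n-1}$ modulo $y^n$. Parts (i) and (ii) give the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
In this subsection $h_m$ without arguments means $h_m(x,x',y)$. By Proposition \ref{relation} and Lemma \ref{aux}(i), the elements
$$\rho=\langle h_N,G^\circ\rangle,\qquad \rho'=\langle y^kh_N,y^kG^\circ\rangle$$
lie in $\Ann(\bpi)$. Let $\partial_k$ act on polynomials as $\sum_zz^{k+1}\partial/\partial z$, the sum being over all the variables. Then $\partial_k\{H,G\}=\{\partial_kH,\partial_kG\}$, and so
\begin{equation}\label{drho}
\partial_k\rho=\langle\partial_kh_N,\partial_kG^\circ\rangle+n\rho'\equiv\langle\partial_kh_N,\partial_kG^\circ\rangle.
\end{equation}

Note that $N+k=2n-2$. The coefficient of a monomial $x^{i_1}x'^{\,i_2}y^{i_3}$ of this degree in $\partial_kh_N$ is
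$$\sum_{p=1}^3\max(i_p-k,0)=N-2k+\sum_{p=1}^3\max(k-i_p,0).$$
Therefore
$$\partial_kh_N=(N-2k)\,h_{2n-2}+\sum_{i=0}^{k-1}(k-i)\Big(y^ih_{2n-2-i}(x,x')+\Sym\big(x'^{\,i}h_{2n-2-i}(x,y)\big)\Big).$$
We also have $h_{2n-2}=y^kh_N+\sum_{i<k}y^ih_{2n-2-i}(x,x')$. By \eqref{hinJ}, the polynomials $h_{2n-2-i}(x,x')$ with $i<k$ lie in $J_0$. Since $k-1\le n-2$, parts (i) and (iii) of Lemma \ref{aux} give
\begin{equation}\label{Hpart}
\langle\partial_kh_N,0\rangle\equiv(N-2k)\,\langle y^kh_N,0\rangle-\frac{k(k+1)}2\,\theta.
\end{equation}

By Lemma \ref{aux}(ii), a second entry of degree $2n-2$ matters only through its coefficient of $x^{n-1}y^{n-1}$. Put $m=n-1-k\ge0$, so that $N=2m+k$. The coefficients of $x^{n-1}y^m$ and $x^my^{n-1}$ in $G^\circ$ are $s$ and $s-k$. Hence
$$\langle0,\partial_kG^\circ\rangle\equiv m(2s-k)\,\theta,\qquad \langle0,y^kG^\circ\rangle\equiv s\,\theta.$$
As $\rho'\equiv0$, the second congruence shows that $\langle y^kh_N,0\rangle\equiv-s\,\theta$. Substituting into \eqref{drho} and \eqref{Hpart}, we get
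$$\partial_k\rho\equiv\Big(m(2s-k)-(2m-k)s-\frac{k(k+1)}2\Big)\theta=-\frac k2\,(n+\ell-k-1)\,\theta.$$
The scalar is non--zero, because $n>k$ and $\ell\ge1$. In the example of Section \ref{example} it equals $-10$.

Thus $\rho\in\Ann(\bpi)$ and $\partial_k\rho\notin\Ann(\bpi)$. By Proposition \ref{criterion}, the module $L(\bpi)$ is not graded.\qed

\end{document}
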